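\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cR{{\mathcal R}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fn{\mathfrak{n}}
\def\fs{\mathfrak{s}}
\def\eps{\varepsilon}
\def\d{\,\textup{d}}
\def\loc{{\rm loc}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Inverse problems for operators with rough coefficients]{Uniqueness and non-uniqueness in inverse problems for elliptic operators with rough coefficients}
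\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For formally symmetric elliptic operators with Lipschitz coefficients on possibly unbounded Lipschitz domains we prove that partial Dirichlet-to-Neumann data, at a set of energies with an accumulation point, determine the domain and the operator up to a change of variables and a gauge factor. No curvature or convexity condition is needed. For bounded measurable coefficients we prove that in every dimension $n\geq3$ even uniqueness up to unitary equivalence fails: two uniformly elliptic operators $-\Div\sigma_\pm\nabla$ can have the same Dirichlet-to-Neumann map, on the whole boundary and at all energies, but different sequences of Dirichlet eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

On a connected, possibly unbounded Lipschitz domain $\Omega\subset\R^n$, $n\geq2$, consider the uniformly elliptic expression
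\begin{equation}\label{eq:L}
 \cL=-\sum_{j,k=1}^n\partial_ja_{jk}\partial_k+\sum_{j=1}^n\big(a_j\partial_j-\partial_j\overline{a_j}\big)+a
\end{equation}
and its Dirichlet-to-Neumann map $M(\lambda)$, which sends the trace of a solution $u\in H^1(\Omega)$ of $\cL u=\lambda u$ to its conormal derivative. Suppose that $M(\lambda)$ is known on an open set $\omega\subset\partial\Omega$ for a set of energies with an accumulation point. Behrndt and Rohleder \cite[Theorem~3.4]{BR19} showed that for Lipschitz $a_{jk},a_j$ these data determine the Dirichlet realization of $\cL$ up to unitary equivalence. This raises two questions: do the data also determine the coefficients, and can the regularity assumption be dropped?

We answer both. Under the assumptions of \cite{BR19}, and with the domain unknown as well, two expressions have the same data \emph{if and only if} they are related by a transformation $f\mapsto\kappa\cdot(f\circ\Phi)$ which is trivial on $\omega$ (Theorem~\ref{thm:A}). On the other hand, for bounded measurable coefficients and $n\geq3$, full boundary data at all energies do not even determine the Dirichlet eigenvalues with their multiplicities (Theorem~\ref{thm:B}). The restriction $n\geq3$ is necessary, since Ouhabaz \cite{O} proved unitary equivalence for measurable coefficients on bounded planar domains. Continuous and H\"older continuous coefficients lie between our two theorems, and we do not settle these cases.

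The recovery of the coefficients from such data is Gelfand's inverse problem. For smooth compact manifolds it was solved by Belishev and Kurylev \cite{BK92} with the boundary control method \cite{B87} and Tataru's unique continuation theorem \cite{T95}; see \cite{KKL01}. Metrics of Zygmund class $C^2_*$ were treated in \cite{AKKLT}. Below this regularity geodesics may branch. The result closest to Theorem~\ref{thm:A} is due to Honda and Lu \cite{HL}, who recover compact $\mathrm{RCD}(K,N)$ spaces with a Lipschitz Riemannian regular set from local heat kernel data. There branching is excluded by the lower Ricci curvature bound. A general Lipschitz metric, or a non-convex domain, satisfies no such bound. We use the boundary control method together with a local argument which is insensitive to branching.

The counterexamples for uniformly elliptic operators which we know of, with sources and observations on the same set, concern a single energy. Daud\'e, Kamran and Nicoleau \cite{DKN} obtained one with partial data from the failure of unique continuation \cite{P63,M74}; see \cite{DEHKN} for a fixed nonzero energy. The result closest to Theorem~\ref{thm:B} is the construction in \cite{OAI} of two bounded measurable scalar conductivities with the same $M(0)$, extended in \cite{CJLT}. From \cite{OAI} we take the idea of nesting branching blocks so that all solutions are constant on a Cantor set, and of then modifying the conductivity by a positive factor. The block in \cite{OAI} controls two solutions at energy zero. To treat all energies we construct an anisotropic block with infinite-dimensional reducing subspaces, using a reflected version of Depauw's mixing flow \cite{D03}.

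Section~\ref{sec:2} fixes the setting and Section~\ref{sec:3} treats unique continuation. The two theorems are proved in Sections~\ref{sec:4} and~\ref{sec:5}; the latter can be read independently.

\section{Preliminaries}\label{sec:2}

As in \cite{BR19}, Lipschitz domains are connected and are understood in the uniform sense of \cite[VI.3]{S70}. In Sections~\ref{sec:2}--\ref{sec:4} we assume:
\begin{equation}\label{eq:ass}
\begin{gathered}
 a_{jk}=\overline{a_{kj}}\text{ and }a_j\text{ are bounded and Lipschitz on }\overline\Omega,\quad a\in L^\infty(\Omega;\R),\\
 g:=(\Real a_{jk})_{j,k}\text{ is uniformly positive definite.}
\end{gathered}
\end{equation}
The form of $\cL$ on $H^1(\Omega)$ is
\[
 \fa[u,v]=\int_\Omega\Big(\sum_{j,k}a_{jk}\partial_ku\,\overline{\partial_jv}+\sum_j\big(a_j\partial_ju\,\overline v+\overline{a_j}u\,\overline{\partial_jv}\big)+au\overline v\Big)\d x,
\]
and $\fa[u]=\fa[u,u]$. Its restriction to $H^1_0(\Omega)$ defines the self-adjoint Dirichlet operator $A$. Note that $\cL+\Div g\nabla$ is of first order with bounded coefficients. We extend the coefficients to a neighborhood $\Omega'$ of $\overline\Omega$, keeping \eqref{eq:ass}. Adding a constant to $a$ only shifts $\lambda$, so we assume that the extended form is bounded below by $1$ on $H^1_0(\Omega')$.

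If $u\in H^1(\Omega)$ and $\cL u\in L^2(\Omega)$, the conormal derivative is defined by $\fa[u,v]=(\cL u,v)+(\partial_\cL u,v)_{\partial\Omega}$, $v\in H^1(\Omega)$. For $\lambda\in\rho(A)$ and $\phi\in H^{1/2}(\partial\Omega)$ let $\gamma(\lambda)\phi$ be the unique $H^1$-solution of $\cL u=\lambda u$ with trace $\phi$, and let $M(\lambda)\phi=\partial_\cL\gamma(\lambda)\phi$. By \cite[Lemmas~3.1 and~3.3]{BR19} these maps are well defined and holomorphic in $\lambda$, and
\begin{align}
 \gamma(\lambda)-\gamma(\mu)&=(\lambda-\mu)(A-\lambda)^{-1}\gamma(\mu),\label{eq:g1}\\
 (Au,\gamma(0)\phi)&=-(\partial_\cL u,\phi)_{\partial\Omega},\qquad u\in\dom A.\label{eq:g2}
\end{align}
The symmetry of $\fa$ gives
\begin{equation}\label{eq:g3}
 (\lambda-\overline\mu)(\gamma(\lambda)\phi,\gamma(\mu)\psi)=\overline{(M(\mu)\psi,\phi)_{\partial\Omega}}-(M(\lambda)\phi,\psi)_{\partial\Omega}.
\end{equation}

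Let $d(x,y)$ be the infimum of the lengths, in the metric $g^{-1}$, of paths in $\Omega$ from $x$ to $y$. The completion of $(\Omega,d)$ is $\overline\Omega$, on which $d$ is locally comparable to the Euclidean distance. For $V\subset\overline\Omega$ put $V^T=\{x\in\Omega:d(x,V)<T\}$.

For bounded real $\chi$ with bounded gradient and $v\in H_0^1(\Omega)$ one has $\Real\fa[e^{-\chi}v,e^\chi v]=\fa[v]-\int(g\nabla\chi\cdot\nabla\chi)|v|^2$. This yields the Davies--Gaffney estimate $\|1_Ve^{-tA}1_{V'}\|\leq e^{-d(V,V')^2/4t}$. By \cite[Section~3]{CS08} that estimate is equivalent to finite propagation speed: for open $V\subset\Omega$,
\begin{equation}\label{eq:speed}
 f=0\text{ on }V^T\quad\Longrightarrow\quad\cos(t\sqrt A)f=0\text{ on }V\text{ for }|t|<T.
\end{equation}

\section{Unique continuation for the wave equation with Lipschitz coefficients}\label{sec:3}

In this section we prove the converse of \eqref{eq:speed}. For $C^1$ coefficients it is Tataru's theorem \cite{T95}, and a Lipschitz version is used in \cite{HL}. For completeness we give a proof, based on a parabolic Carleman estimate. Up to Proposition~\ref{prop:uc} the boundary plays no role, and $\Omega$ may be any connected open subset of $\Omega'$.

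For $f\in L^2(\Omega)$ and $x\in\Omega$ let $T_f(x)$ be the supremum of all $T\geq0$ such that $\cos(t\sqrt A)f=0$ for $|t|<T$ on some neighborhood of $x$. Let $\Psi_f(x)$ be the supremum of all $b\geq0$ such that $\|e^{-tA}f\|_{L^2(N)}=O(e^{-b/t})$ as $t\searrow0$ for some neighborhood $N$ of $x$. Both functions are lower semicontinuous, and
\begin{equation}\label{eq:PsiT}
 \Psi_f=T_f^2/4.
\end{equation}
This follows from Kannai's formula $e^{-tA}=(\pi t)^{-1/2}\int_0^\infty e^{-s^2/4t}\cos(s\sqrt A)\d s$ and the fact that $k\in L^1(0,b)$ vanishes if $\int_0^be^{-zy}k(y)\d y=O(e^{-bz})$ as $z\to+\infty$; see \cite[Appendix~2]{S99}.

\begin{lemma}\label{lem:touch}
Let $\ell$ be real and smooth near $x_0\in\Omega$ with $\ell(x_0)=0$, and let $p=(g\nabla\ell\cdot\nabla\ell)(x_0)$. There is a constant $K$, depending only on $g$ and $\ell$, with the following property. If $c_0,c_2\geq0$ and $c_1>0$ satisfy
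\begin{equation}\label{eq:adm}
 2p^2c_1^2c_2-2pc_1^2+c_0>Kc_1(c_1^2+c_0),
\end{equation}
and $\Psi_f\geq\psi:=c_0+c_1\ell+\frac12c_2\ell^2$ near $x_0$, then $\Psi_f(x_0)>c_0$.
\end{lemma}

\begin{proof}
Put $\varphi(x,s)=\psi(x)/s-|x-x_0|^4-(s-1)^4$, $X=g\nabla\varphi$ and $q=X\cdot\nabla\varphi+\partial_s\varphi$, where $\nabla=\nabla_x$. For $h>0$ and a constant $m$ let
\[
 S=-h^2\Div g\nabla-q,\qquad S'=h(\partial_s+2X\cdot\nabla+m).
\]
Then
\begin{equation}\label{eq:conj}
 e^{\varphi/h}(h\partial_s+h^2\cL)e^{-\varphi/h}v=Sv+S'v+O(h)(|v|+|h\nabla v|).
\end{equation}
For real test functions $v$, integration by parts gives $(Sv,S'v)=h\iint(\mathcal B(h\nabla v)+bv^2)$ with
\begin{align*}
 \mathcal B(\xi)&=2\big((g\xi\cdot\nabla)X\big)\cdot\xi-\big((X\cdot\nabla)g\big)\xi\cdot\xi+(m-\Div X)\,g\xi\cdot\xi,\\
 b&=\tfrac12\partial_sq+X\cdot\nabla q-(m-\Div X)q.
\end{align*}
Only first derivatives of $g$ occur. Almost everywhere, up to errors which tend to zero as $(x,s)\to(x_0,1)$,
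\begin{gather*}
 \partial_jX=c_2(\partial_j\ell)g\nabla\ell+O(c_1),\qquad q=-\tfrac12\partial_sq=pc_1^2-c_0,\\
 X\cdot\nabla q=2p^2c_1^2c_2-pc_1^2+O(c_1^3),
\end{gather*}
with constants depending only on $g$ and $\ell$. Choose $m=pc_2+K_1c_1$ with $K_1=K_1(g,\ell)$ large. Then $\mathcal B(\xi)\geq c_1|\xi|^2$, and $b$ equals the left side of \eqref{eq:adm} up to $O(c_1^3+c_1c_0)$. For large $K$, therefore, $\mathcal B$ and $b$ are uniformly positive on a neighborhood $Y$ of $(x_0,1)$. Hence $\|Sv+S'v\|^2\geq ch(\|v\|^2+\|h\nabla v\|^2)$ for real, and thus for complex, $v\in C_0^\infty(Y)$. For small $h$ the error in \eqref{eq:conj} is absorbed, and we obtain
\begin{equation}\label{eq:carl}
 h\|e^{\varphi/h}w\|^2\leq C\|e^{\varphi/h}(h\partial_s+h^2\cL)w\|^2,\qquad w\in H^2_0(Y).
\end{equation}

The function $w_h(x,s)=(e^{-hsA}f)(x)$ is in $H^2_\loc$ and solves $(h\partial_s+h^2\cL)w_h=0$. Apply \eqref{eq:carl} to $\chi w_h$, where $\chi\in C_0^\infty(Y)$ has small support and equals one near $(x_0,1)$. On the compact support of the derivatives of $\chi$ we have $\varphi(x,s)<\Psi_f(x)/s$. By a finite covering and the parabolic Caccioppoli inequality, which costs only a power of $h$, the right side of \eqref{eq:carl} is $O(e^{-2\delta/h})$ for some $\delta>0$. Since $\varphi(x_0,1)=c_0$, the $L^2$-norm of $w_h$ near $(x_0,1)$ is $O(e^{-(c_0+\delta/2)/h})$. The Caccioppoli inequality gives the same bound, up to a power of $h$, on the slice $s=1$.
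\end{proof}

\begin{proposition}\label{prop:uc}
For nonempty open $V\subset\Omega$ the implication \eqref{eq:speed} is an equivalence.
\end{proposition}

\begin{proof}
It suffices to show that $T_f(x)>d(x,y)$ implies that $y$ lies in the open set $G=\{T_f>0\}$. Write $u(t)=\cos(t\sqrt A)f$.

{\bf Step 1.} Suppose that $0<T_f(x_0)<\infty$ and $T_f\geq T_f(x_0)+\ell$ near $x_0$, with $\ell,p$ as in Lemma~\ref{lem:touch}. We claim that $p\leq1$. Let $c=T_f(x_0)-\eps$ with $0<2\eps<c$. The identity $2\cos(t\sqrt A)u(c)=u(c+t)+u(c-t)$ shows that $T_{u(c)}\geq\eps+\ell$ near $x_0$. It also gives $T_{u(c)}(x_0)=\eps$, because $u(c-t)$ vanishes near $x_0$ for $0\leq t\leq2\eps$. Thus $\Psi_{u(c)}\geq\psi:=(\eps+\ell)^2/4$ near $x_0$, with equality at $x_0$. For this $\psi$ condition \eqref{eq:adm} reads $(p-1)^2>K\eps$. If $p>1$, a small $\eps$ contradicts the lemma.

Now let $x\in G$ and $L>1$, and let $|\cdot|_x$ be the norm given by $g(x)^{-1}$. For small $r$ choose a smooth $\zeta$ on $[0,2r)$ with $\zeta(t)=Lt$ for $t\leq r$, $\zeta'\geq L$, and $\zeta(t)\to\infty$ as $t\to2r$. Let $y_1,y_2$ be close to $x$ with $T_f(y_2)<\infty$. The function $T_f+\zeta(|\cdot-y_1|_x)$ attains its minimum, and by the claim it can do so only at $y_1$. Hence $T_f(y_1)\leq T_f(y_2)+L|y_1-y_2|_x$. It follows that along a path in $G$ the function $T_f$ decreases at most by the length of the path.

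{\bf Step 2.} Suppose that $T_f(x)>d(x,y)$ and $y\notin G$. Follow a path from $x$ to $y$ of length less than $T_f(x)$ until it first leaves $G$. Before that point $T_f\geq2\eps$ for some $\eps>0$. Around a point of the path just before the exit take the largest Euclidean ball $B\subset G$. It is small, so $T_f\geq\eps$ on $B$, and there is $x_0\in\partial B\cap\Omega$ with $T_f(x_0)=0$. Let $B=\{\ell>0\}$ with $\ell$ smooth and $\nabla\ell(x_0)\neq0$, and take $c_0=0$, $c_1=1$ and $c_2$ so large that \eqref{eq:adm} holds. Near $x_0$ we have $\psi\leq\eps^2/4\leq\Psi_f$ in $B$ and $\psi\leq0\leq\Psi_f$ outside $B$. The lemma gives $\Psi_f(x_0)>0$, contradicting \eqref{eq:PsiT}.
\end{proof}

For $\chi\in C_0^\infty(\R)$ put $f_\chi=\int\chi(t)\cos(t\sqrt A)f\d t\in\bigcap_k\dom A^k$.

\begin{corollary}\label{cor:uc}
Let $N\subset\Omega'$ be an open ball centered on $\partial\Omega$ and $\Gamma=N\cap\partial\Omega$. Then $f=0$ on $\Gamma^T$ if and only if $\partial_\cL f_\chi=0$ on $\Gamma$ for all $\chi\in C_0^\infty(-T,T)$.
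\end{corollary}

\begin{proof}
If $f=0$ on $\Gamma^T$, then $f_\chi$ vanishes near $\Gamma$ by \eqref{eq:speed}. Conversely, let $\chi\in C_0^\infty(-\eps,\eps)$ be even and $|t|<T-\eps$. Then $u(t)=\cos(t\sqrt A)f_\chi=f_{\chi(\cdot-t)}$ has zero Cauchy data on $\Gamma$. Its extension by zero therefore lies in the domain of the Dirichlet operator $\widetilde A$ on $\Omega\cup N$ and solves $u''+\widetilde Au=0$, $u'(0)=0$. So it equals $\cos(t\widetilde A^{1/2})f_\chi$. Proposition~\ref{prop:uc} on $\Omega\cup N$, with $V=N\setminus\overline\Omega$, gives $f_\chi=0$ on $\Gamma^{T-\eps}$. Now let $\chi$ run through an approximate identity.
\end{proof}

\section{An inverse problem for Lipschitz coefficients with partial Dirichlet-to-Neumann data}\label{sec:4}

In this section we describe all expressions with given partial data. The next lemma replaces the uniqueness of geodesics. We say that $Z\subset\overline\Omega$ \emph{locates} $x\in\Omega$ if the finite intersections of the sets $\{y\in\Omega:|d(p,y)-d(p,x)|<\eps\}$, $p\in Z$, $\eps>0$, form a neighborhood base at $x$.

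\begin{lemma}\label{lem:locate}
Suppose that $Z\subset\overline\Omega$ contains a nonempty open subset $\omega$ of $\partial\Omega$ and every point which it locates. Then $\Omega\subset Z$.
\end{lemma}

\begin{proof}
Let $x_0$ be an interior point, or a boundary point at which the function describing $\partial\Omega$ is differentiable. Choose affine coordinates with $x_0=0$ and $g(0)=I$. Let $H$ be $\R^n$ in the first case and the open tangent half-space in the second. On $\rho^{-1}\overline\Omega$ put $d_\rho(x,y)=\rho^{-1}d(\rho x,\rho y)$. As $\rho\to0$,
\begin{equation}\label{eq:c0}
 d_\rho(x,y)-|x-y|\to0\quad\text{uniformly on bounded sets.}
\end{equation}
For the upper bound in the boundary case, move $x$ and $y$ slightly inward along the axis of the graph and join them by a segment.

Let $p_\rho\in\rho^{-1}\overline\Omega$ tend to $p$, and let $\delta_\rho=d_\rho(p_\rho,\cdot)$. We claim that
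\begin{equation}\label{eq:c1}
 \nabla\delta_\rho\to\nabla|\cdot-p|\quad\text{in }L^\infty_\loc(H\setminus\{p\}).
\end{equation}
Fix a compact subset of $H\setminus\{p\}$ and $r>0$ such that its closed $3r$-neighborhood lies in $H\setminus\{p\}$. Let $x$ be a point of the compact set at which $\delta_\rho$ is differentiable. There is $y$ with $|x-y|=r$ and $\delta_\rho(x)=\delta_\rho(y)+d_\rho(y,x)$. By \eqref{eq:c0}, $(x-y)/r-(x-p)/|x-p|\to0$ uniformly. Let $\alpha:[0,1]\to B(x,2r)$ be a shortest path from $y$ to $x$ with constant speed. The rescaled metric is $I+O(\rho)$ and has Lipschitz constant $O(\rho)$. Computing the energy of the path $\alpha(s)+sv$, we get for small $v$
\[
 d_\rho(y,x+v)^2\leq d_\rho(y,x)^2+2(x-y)\cdot v+O(\rho|v|+|v|^2).
\]
As $\delta_\rho(x+v)-\delta_\rho(x)\leq d_\rho(y,x+v)-d_\rho(y,x)$, it follows that $\nabla\delta_\rho(x)=(x-y)/d_\rho(y,x)+O(\rho)$. This proves \eqref{eq:c1}.

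Suppose now that finitely many points $p_{j,\rho}\in\rho^{-1}Z$ tend to points $p_j$, and let $x^*\in H$ differ from all $p_j$. Suppose also that $F=(|\cdot-p_j|)_j$ has injective differential at $x^*$ and takes the value $F(x^*)$ nowhere else in $\overline H$. By \eqref{eq:c1}, for small $\rho$ the map $F_\rho=(d_\rho(p_{j,\rho},\cdot))_j$ is bi-Lipschitz on a fixed ball around $x^*$. By \eqref{eq:c0}, outside this ball it stays at a positive distance from $F_\rho(x^*)$. Hence $Z$ locates all points near $\rho x^*$.

Apply this first at a point $x_0\in\omega$ given by Rademacher's theorem, with $n$ affinely independent points $p_j\in\partial H$ and any $x^*\in H$. It shows that the interior $Z^\circ$ of $Z\cap\Omega$ is nonempty. If $Z^\circ\neq\Omega$, some ball $B\subset Z^\circ$ has a boundary point $x_0\in\Omega\setminus Z^\circ$. Take $x^*=0$ and $n+1$ affinely independent points in the open tangent half-space of $B$ at $x_0$. Then $x_0\in Z^\circ$, a contradiction.
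\end{proof}

Let $H^{1/2}_c(\omega)$ consist of the functions in $H^{1/2}(\partial\Omega)$ with compact support in $\omega$, and let $H^1_\omega(\Omega)$ consist of all $u\in H^1(\Omega)$ with trace in $H^{1/2}_c(\omega)$. Our first main result reads as follows.

\begin{theorem}\label{thm:A}
For $i=1,2$ let $\cL_i$ satisfy \eqref{eq:ass} on a possibly unbounded Lipschitz domain $\Omega_i\subset\R^n$, $n\geq2$. Let $\omega\neq\emptyset$ be an open subset of both $\partial\Omega_1$ and $\partial\Omega_2$, and let $\cD\subset\rho(A_1)\cap\rho(A_2)$ have an accumulation point in $\rho(A_1)\cap\rho(A_2)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $(M_1(\lambda)\phi,\phi)_{\partial\Omega_1}=(M_2(\lambda)\phi,\phi)_{\partial\Omega_2}$ for all $\lambda\in\cD$ and $\phi\in H^{1/2}_c(\omega)$.
\item[(ii)] There are a homeomorphism $\Phi:\overline{\Omega_2}\to\overline{\Omega_1}$, which is the identity on $\omega$ and a $C^1$-diffeomorphism of $\Omega_2$ onto $\Omega_1$, and $\kappa\in C^1(\Omega_2)$ with $|\kappa|^2=|\det D\Phi|$, such that the unitary operator
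\[
 Uf=\kappa\cdot(f\circ\Phi)
\]
maps $H^1_\omega(\Omega_1)$ onto $H^1_\omega(\Omega_2)$, preserves traces on $\omega$, and satisfies $\fa_2[Uu]=\fa_1[u]$ for $u\in H^1_\omega(\Omega_1)$.
\end{enumerate}
In this case $A_2=UA_1U^*$, $g_1\circ\Phi=D\Phi\,g_2\,D\Phi^\top$, and $\Phi,\kappa\in W^{2,p}_\loc(\Omega_2)$ for all $p<\infty$.
\end{theorem}

For conductivity operators the gauge factor disappears.

\begin{corollary}\label{cor:A}
If $\cL_i=-\Div\sigma_i\nabla$ with real symmetric $\sigma_i$ and {\rm(i)} holds, then $\kappa=1$, $|\det D\Phi|=1$ and $\sigma_1\circ\Phi=D\Phi\,\sigma_2\,D\Phi^\top$.
\end{corollary}

\begin{proof}
Apply the polarized identity in (ii) to cutoff functions which equal one near a given point of $\Omega_1\cup\omega$. It shows that $\cL_2\kappa=0$ and that $\kappa-1$ has zero Cauchy data on $\omega$. Elliptic unique continuation gives $\kappa=1$.
\end{proof}

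\begin{proof}[Proof of Theorem~\ref{thm:A}]
If (ii) holds, then $U\gamma_1(\lambda)\phi=\gamma_2(\lambda)\phi$. Since $(M(\lambda)\phi,\phi)_{\partial\Omega}=\fa[u]-\lambda\|u\|^2$ for $u=\gamma(\lambda)\phi$, this gives (i). Assume now (i).

{\bf Step 1.} We construct $U$ as in \cite{BR12,BR19}. By analytic continuation, polarization and \eqref{eq:g3}, the rule
\[
 U\gamma_1(\lambda)\phi=\gamma_2(\lambda)\phi,\qquad\lambda\in\C\setminus[1,\infty),\ \phi\in H^{1/2}_c(\omega),
\]
defines a unitary operator between the closed spans of these vectors. By \eqref{eq:g1} the spans reduce $A_1$ and $A_2$, and $U$ intertwines the resolvents. If $f$ is orthogonal to the $i$-th span, so is every $A_if_\chi$. Then $\partial_{\cL_i}f_\chi=0$ on $\omega$ by \eqref{eq:g2}, and $f=0$ by Corollary~\ref{cor:uc}. Hence $U:L^2(\Omega_1)\to L^2(\Omega_2)$ is unitary and $A_2=UA_1U^*$. By \eqref{eq:g2},
\begin{equation}\label{eq:conormal}
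 \partial_{\cL_2}Uu=\partial_{\cL_1}u\quad\text{on }\omega,\qquad u\in\dom A_1.
\end{equation}
The space $H^1_\omega(\Omega_i)$ is the $\fa_i$-orthogonal sum of $H^1_0(\Omega_i)=\dom A_i^{1/2}$ and $\gamma_i(0)H^{1/2}_c(\omega)$, and $\fa_i[\gamma_i(0)\phi]=(M_i(0)\phi,\phi)_{\partial\Omega_i}$. So $U$ has the mapping properties in (ii). It remains to show that it has the asserted form.

{\bf Step 2.} Call real continuous functions $m_i$ on $\Omega_i$ \emph{matched} if $Um_1U^*=m_2$ as multiplication operators, and call open sets $V_i\subset\Omega_i$ matched if $U1_{V_1}U^*=1_{V_2}$. The preimages of an open interval under matched functions are matched, and so are finite intersections of matched sets. Matching preserves uniform distances, so a uniform limit of functions which have a partner has a partner too.

Let $V_1,V_2$ be nonempty and matched. By Proposition~\ref{prop:uc}, $f$ vanishes on $V_1^T$ if and only if $Uf$ vanishes on $V_2^T$. Thus $U$ intertwines the spectral families of $d_1(\cdot,V_1)$ and $d_2(\cdot,V_2)$, and these functions are matched. In the same way Corollary~\ref{cor:uc} and \eqref{eq:conormal} match $d_1(\cdot,\Gamma)$ with $d_2(\cdot,\Gamma)$ for small $\Gamma\subset\omega$. In the limit, $d_1(p,\cdot)$ is matched with $d_2(p,\cdot)$ for $p\in\omega$.

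Let $Z$ be the set of all $p\in\overline{\Omega_1}$ for which $d_1(p,\cdot)$ has a partner. If $Z$ locates $x$, then $x$ has arbitrarily small neighborhoods $V_1$ with a partner. Since $d_1(\cdot,V_1)\to d_1(x,\cdot)$ uniformly, $x\in Z$. Lemma~\ref{lem:locate} gives $\Omega_1\subset Z$. In particular every open $d_1$-ball in $\Omega_1$ has a partner. By symmetry the same holds in $\Omega_2$.

{\bf Step 3.} Let $V_1$ be the ball of radius $r$ around $x\in\Omega_1$, and let $V_2$ be the corresponding sublevel set of the partner of $d_1(x,\cdot)$. A small ball $V_2'\subset V_2$ is matched with a nonempty open set $V_1'\subset\overline{V_1}$. Since $d_1(\cdot,V_1')\leq2r$ on $V_1$, we get $d_2(\cdot,V_2')\leq2r$ on $V_2$. Hence $V_2$ has diameter at most $2r$. As $r\to0$ the sets $V_2$ shrink to a point $y\in\overline{\Omega_2}$, and $d_1(x,\cdot)$ is matched with $d_2(y,\cdot)$.

Because $\|d_i(p,\cdot)-d_i(p',\cdot)\|_\infty=d_i(p,p')$, the map $x\mapsto y$ is isometric and extends to $\overline{\Omega_1}$. Exchanging the indices yields its inverse $\Phi:\overline{\Omega_2}\to\overline{\Omega_1}$. By Step~2, $\Phi$ is the identity on $\omega$, and $\Phi(\Omega_2)=\Omega_1$ by invariance of domain.

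The identity $U1_EU^*=1_{\Phi^{-1}(E)}$ holds for finite intersections of balls and hence for all Borel sets $E\subset\Omega_1$. Therefore $Uf=\kappa\cdot(f\circ\Phi)$, where $\kappa=U1_E$ on $\Phi^{-1}(E)$ for bounded $E$. As $\Phi$ is locally bi-Lipschitz and $U$ is unitary, $|\kappa|^2=|\det D\Phi|$ is locally bounded above and away from zero. For $f\in C_0^\infty(\Omega_1)$ the function $\cL_2Uf=U\cL_1f$ is bounded, so $Uf\in W^{2,p}_\loc$ for all $p<\infty$ by elliptic regularity. Taking $f$ locally equal to $1$ and to the coordinate functions, we find $\kappa,\Phi\in W^{2,p}_\loc$. Thus both are $C^1$, and $\Phi$ is a diffeomorphism. The formula for $g_1\circ\Phi$ expresses that $\Phi$ is an isometry.
\end{proof}

\section{An inverse problem for measurable coefficients with full Dirichlet-to-Neumann data}\label{sec:5}

In this section we show that without regularity neither Corollary~\ref{cor:A} nor the unitary equivalence of \cite{BR19} remains true. A \emph{conductivity} is a bounded, measurable, real symmetric, uniformly positive matrix function $\sigma$; its form is $\int\sigma\nabla u\cdot\overline{\nabla v}$. An orthogonal projection $P$ in $L^2$ \emph{reduces} a form $\fb$ on $H^1$ if $PH^1\subset H^1$ and $\fb[Pu,v]=\fb[u,Pv]$.

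\begin{definition}
Let $G$ be a bounded Lipschitz domain. Two closed semibounded forms $\fb_\pm$ with domain $H^1(G)$ are \emph{twins} if there are orthogonal projections $Q_\pm$ in $L^2(G)$ and a unitary operator $W:\ker Q_+\to\ker Q_-$ such that
\begin{enumerate}
\item[(T1)] $Q_\pm$ reduces $\fb_\pm$ and maps $H^1(G)$ into $H^1_0(G)$;
\item[(T2)] $W$ maps $H^1\cap\ker Q_+$ onto $H^1\cap\ker Q_-$, preserves traces on $\partial G$, and satisfies $\fb_-[Wu]=\fb_+[u]$;
\item[(T3)] the greatest lower bounds of $\fb_+$ on $\ran Q_+$ and of $\fb_-$ on $\ran Q_-$ differ.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:twins}
Twins have the same Dirichlet-to-Neumann maps, and their Dirichlet operators are not unitarily equivalent.
\end{lemma}

\begin{proof}
Let $\lambda$ lie in both resolvent sets and let $\fb_+[u,v]=\lambda(u,v)$ for all $v\in H^1_0$. By (T1), $Q_+u\in H^1_0$ solves the same equation, so $Q_+u=0$. By (T1) and (T2), $Wu$ solves the equation for $\fb_-$ with the same trace, and $\fb_-[Wu]-\lambda\|Wu\|^2=\fb_+[u]-\lambda\|u\|^2$. This proves the first claim. Both Dirichlet operators have compact resolvent, and their parts in $\ker Q_\pm$ are unitarily equivalent. So the smaller bound in (T3) has different multiplicities as an eigenvalue of the two operators.
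\end{proof}

The next lemma provides a layer in which the functions of two variables form a reducing subspace, and at one end of which they become constant. From now on $\mathbb I=(0,1)$.

\begin{lemma}\label{lem:screen}
On the cube $\mathbb I^3$, with coordinates $(x_1,x_2,t)$, there are a conductivity with form $\fs$, a function $\theta$ with values in $[0,1]$, and a function $c(t)\asymp t^{-2}$ with the following properties.
\begin{enumerate}
\item[(i)] $\theta$ is uniformly distributed on each slice $t={\rm const}$, and $\theta=x_1$ for $t=1$.
\item[(ii)] A square integrable function $u=F(\theta,t)$ lies in $H^1$ if and only if the integral $\iint(|\partial_tF|^2+c(t)|\partial_\theta F|^2)\d\theta\d t$ is finite, and then the integral equals $\fs[u]$.
\item[(iii)] The orthogonal projection $E$ onto the functions of $(\theta,t)$ reduces $\fs$.
\item[(iv)] For $u\in H^1$ the trace of $Eu$ at $t=1$ is $\int u(x_1,x_2,1)\d x_2$. Its trace at $t=0$ is the constant $\iint u(x_1,x_2,0)\d x_1\d x_2$.
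\end{enumerate}
\end{lemma}

\begin{proof}
For $0\leq\alpha\leq1$ let $R_\alpha:[0,1]^2\to[0,1]^2$ slide the boundary of each concentric square clockwise along itself by the fraction $\alpha/4$ of its length. These maps preserve area, $(y,\alpha)\mapsto(R_\alpha y,\alpha)$ is bi-Lipschitz, $R_0$ is the identity, and $R_1(y_1,y_2)=(y_2,1-y_1)$. Put $\xi_k=\dist(2^kx_1,2\mathbb Z)$ for even $k\geq0$ and $\xi_k=\dist(2^kx_2,2\mathbb Z)$ for odd $k$. In the layer $t\in J_k=[2^{-k-1},2^{-k}]$ define
\[
 (\theta,\eta)=R_{2-2^{k+1}t}(\xi_k,\xi_{k+1}),\qquad c(t)=4^k.
\]
At $t=2^{-k}$ both adjacent layers give $\theta=\xi_k$, so $\theta$ is locally Lipschitz for $t>0$.

The $k$-th layer consists of $2^{2k+1}$ boxes on which $\xi_k,\xi_{k+1}$ are affine. On each box $(\theta,\eta,t)$ is a chart onto $[0,1]^2\times J_k$ with $\d x_1\d x_2=2^{-2k-1}\d\theta\d\eta$. This gives (i). The charts $(2^{-k}\theta,2^{-k}\eta,t)$ are bi-Lipschitz uniformly in $k$. Hence the energy density
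\[
 |\partial_tu|^2+4^k\big(|\partial_\theta u|^2+|\partial_\eta u|^2\big),
\]
with derivatives taken in these charts, defines a conductivity, and (ii) holds.

In each layer $Eu=F(\theta,t)$, where $F$ is the mean over the boxes of $\int u\d\eta$. This averaging commutes with $\partial_t$ and $\partial_\theta$. Thus, layer by layer, $Eu\in H^1$ and $\fs[u,Ev]=\fs[Eu,Ev]$; in particular $E$ does not increase the energy. At $t=2^{-k}$ the trace of $Eu$ from either side is the conditional expectation of the trace of $u$ given $\xi_k$. This proves (iii) and the first part of (iv). Finally let $\bar u(t)$ be the mean of $u$ over the slice. By (ii) and the Poincar\'e inequality in $\theta$,
\[
 \int_0^1t^{-2}\|Eu(\cdot,t)-\bar u(t)\|^2_{L^2(\mathbb I^2)}\d t<\infty.
\]
The norm is continuous on $[0,1]$, so it vanishes at $t=0$.
\end{proof}

We assemble three such layers into a branching block. For $1<s<3$ let $N_s$ be the box $\mathbb I^2\times(0,4)$ cut along $\{x_1=\frac12,\ t\geq s\}$; the two banks of the cut are regarded as different parts of the boundary. The block has one \emph{entrance} $\{t=0\}$ and two \emph{exits} in $\{t=4\}$, numbered $1$ for $x_1<\frac12$ and $2$ for $x_1>\frac12$. Define an energy density, with form $\fn$, and a function $\vartheta$ as follows.
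\begin{itemize}
\item For $t<1$ take the density of Lemma~\ref{lem:screen} and $\vartheta=\theta$.
\item For $1<t<3$ take $|\nabla u|^2$ and $\vartheta=x_1$.
\item For $t>3$, $x_1<\frac12$, take the density of Lemma~\ref{lem:screen} in the variables $(2x_1,x_2,4-t)$ and $\vartheta=\theta/2$. For $t>3$, $x_1>\frac12$, use $(2-2x_1,x_2,4-t)$ and $\vartheta=1-\theta/2$.
\end{itemize}
By Lemma~\ref{lem:screen} the projection $E$ onto the functions $F(\vartheta,t)$ reduces $\fn$, and
\begin{equation}\label{eq:node}
 \fn[F(\vartheta,t)]=\iint\big(|\partial_tF|^2+\tilde c(t)|\partial_\vartheta F|^2\big)\d\vartheta\d t.
\end{equation}
Here $F$ is defined on the rectangle $\mathbb I\times(0,4)$ cut along $\{\vartheta=\frac12,\ t\geq s\}$. The function $\tilde c$ equals $1$ on $(1,3)$ and is locally bounded above and away from zero. On the entrance and on each exit, the trace of $Eu$ is constant and equals the mean of $u$ there. By \eqref{eq:node} the projection onto the functions of $t$ alone, and the projection onto the functions $F(\vartheta,t)$ which are odd under $\vartheta\mapsto1-\vartheta$, also reduce $\fn$.

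To place the blocks in $\R^3$, let $r=\frac23$, $D=(-7,7)\times(-5,5)\times(-1,1)$ and
\[
 S_ix=r(x_2,-x_1,x_3)+(-1)^i(\tfrac72,0,0),\qquad i=1,2.
\]
The boxes $S_i\overline D$ are disjoint subsets of $D$. Put $K=\overline D\setminus(S_1D\cup S_2D)$, $K^+=K\cap\{x_3\geq0\}$ and $\Sigma=\partial D\cap\{x_3\geq0\}$. Fix a piecewise linear (PL) homeomorphism $\iota:[0,1]^2\to\Sigma$. We write $\overline{N_s}$ for the block together with its boundary.

\begin{lemma}\label{lem:PL}
There is a PL homeomorphism $\Xi_s:\overline{N_s}\to K^+$ with $|\det D\Xi_s|=J:=|K^+|/4$ which equals $\iota$ on the entrance, and which on the $i$-th exit equals $S_i\circ\iota$ composed with an affine bijection onto $[0,1]^2$.
\end{lemma}

\begin{proof}
Both spaces are PL $3$-balls, and the map is prescribed between two triples of disjoint discs in their boundaries. Choose the affine bijections so that the three orientations are compatible. By the disc theorem the map extends to the boundary spheres, and by coning to the balls \cite[Chapter~3]{RS}.

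We correct the Jacobian by an argument of Henriques and Pak \cite{HP}. Consider two measures on $K^+$ of equal mass, each with constant positive density on every tetrahedron of a triangulation. One is turned into the other by finitely many transfers of mass between two tetrahedra with a common face, all masses staying positive. It suffices to realize one transfer by a PL homeomorphism fixing the boundary of the pair. Represent the pair with masses $m_1,m_2$ as a bipyramid over a fixed triangle, with apexes at heights $m_1$ and $-m_2$ above the centroid. The axis divides the bipyramid into three tetrahedra whose volumes depend only on $m_1+m_2$. The simplicial map between two such subdivisions is the required homeomorphism.
\end{proof}

Our second main result is the following.

\begin{theorem}\label{thm:B}
Let $n\geq3$ and let $\Omega\subset\R^n$ be a bounded Lipschitz domain. There are conductivities $\sigma_\pm$ on $\Omega$, equal to the identity matrix near $\partial\Omega$, such that the Dirichlet-to-Neumann maps of $\cL_\pm=-\Div\sigma_\pm\nabla$ satisfy
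\[
 M_+(\lambda)=M_-(\lambda)\quad\text{on }H^{1/2}(\partial\Omega),\qquad\lambda\in\rho(A_+)\cap\rho(A_-),
\]
while the Dirichlet operators $A_+$ and $A_-$ are not unitarily equivalent.
\end{theorem}

\begin{proof}
In Steps 1--3 we construct twins on a ball $B\subset\R^3$ containing $\overline D$; they differ by a potential on a Cantor set. Step~4 removes the potential and Step~5 passes to $\Omega$.

{\bf Step 1.} For a finite word $w=w_1\dots w_k$ in the letters $1,2$ put $|w|=k$, $S_w=S_{w_1}\circ\dots\circ S_{w_k}$, $D_w=S_wD$ and $K_w=S_wK$. The sets $K_w$, including $K_\emptyset=K$, tile $\overline D$ up to a Cantor set $\cC$. Since $2r^2<1$, the set $\cC$ has zero two-dimensional Hausdorff measure, and so $H^1(B\setminus\cC)=H^1(B)$. Let $\mu$ be the measure on $\cC$ which gives $\cC_w=\cC\cap D_w$ the mass $2^{-|w|}$.

Set $s(w)=\frac32$ for the one-letter word $w=1$, and $s(w)=2$ for all other words. Transport $Jr^{|w|}\fn$ to the upper half of $K_w$ by $S_w\circ\Xi_{s(w)}$, and to the lower half by reflection in $x_3=0$. The factor $r^{|w|}$ is the scaling of the Dirichlet integral in $\R^3$. Together with the identity matrix on $B\setminus D$ we therefore obtain a conductivity $\beta$ on $B$. Denote its form by $\fb$.

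For a function $u$ on $B$ let $u_w$ be the pullback under $S_w\circ\Xi_{s(w)}$ of its even part in $x_3$. Let $m_w(u)$ be the mean of $u_w$ over the entrance. By Lemma~\ref{lem:PL} the mean of $u_w$ over the $i$-th exit is $m_{wi}(u)$. Let $\tau_ku$ be the function equal to $m_w(u)$ on $\cC_w$, $|w|=k$. The trace and Poincar\'e inequalities on $K$ give, by scaling,
\[
 \|\tau_{k+1}u-\tau_ku\|^q_{L^q(\mu)}\leq C(2r^{3-q})^{-k}\|\nabla u\|^q_{L^q(B)}.
\]
We have $2r^{3-q}>1$ for $q=2$ and, since $2^8>3^5$, also for $q=\frac43$. For these $q$ the limit $\tau=\lim\tau_k$ is bounded from $W^{1,q}(B)$ to $L^q(\mu)$. If $u$ is also continuous, $\tau u=u|_\cC$. Let $\chi=1$ on $\cC_1$ and $\chi=-1$ on $\cC_2$, and define
\[
 \fb_\pm[u]=\fb[u]\pm\eps\int\chi|\tau u|^2\d\mu.
\]
For small $\eps>0$ these forms are closed and semibounded on $H^1(B)$ and coercive on $H^1_0(B)$.

{\bf Step 2.} We verify (T1) and (T2). Let $\cH_w$ be the closed subspace of all $u\in L^2(B)$ which vanish outside $D_w$, are even in $x_3$, and satisfy
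\[
 u_w=F(\vartheta,t)=-F(1-\vartheta,t),\qquad u_{w1v}=f(t+4|v|+4)=-u_{w2v}
\]
for all words $v$, with some function $F$ and some function $f$ on $(4,\infty)$. Let $P_w$ be the orthogonal projection onto $\cH_w$. These spaces are mutually orthogonal. Indeed, for two different words either the supports are disjoint or one word, say $w'$, extends the other, $w$. On the union of the slices in $D_{w'}$ with a given word length and a given $t$, the elements of $\cH_w$ are then constant, while those of $\cH_{w'}$ have mean zero.

On $K_w$ the function $P_wu$ is given by the odd part of $Eu_w$. Further down, $f(t+4j+4)$ is half the difference of the slice means of $u_{w1v}$ and $u_{w2v}$, averaged over $|v|=j$. By the properties of $\fn$, these operations are symmetric for $\fb$ on each generation of blocks and do not increase the energy. For $u\in H^1(B)$ the trace of $P_wu$ on $\partial D_w$ is zero. On $\partial D_{w1v}$, $|v|=j$, its trace from either side is the constant
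\[
 2^{-j-1}\sum_{|v'|=j}\big(m_{w1v'}(u)-m_{w2v'}(u)\big),
\]
and on $\partial D_{w2v}$ it is the negative of this. Hence $P_wu\in H^1_0(B)$, and $P_w$ reduces $\fb$. Letting $j\to\infty$ we obtain
\begin{equation}\label{eq:haar}
 \tau P_w=\Pi_w\tau,
\end{equation}
where $\Pi_w$ is the projection in $L^2(\mu)$ onto the Haar function $1_{\cC_{w1}}-1_{\cC_{w2}}$. If $w\neq\emptyset$, then $\chi$ is constant on $\cC_w$, so $P_w$ also reduces $\fb_\pm$. Thus (T1) holds with $Q_+=Q_-=P_1+P_2$.

Describe $u\in\cH_w$ by $f$ and the restriction of $F$ to $\cR=(0,\frac12)\times(0,4)$. With $k=|w|$, $p(t)=(2r)^{\lfloor t/4\rfloor}$ and $\varrho(t)=(2r^3)^{\lfloor t/4\rfloor}$ we have
\begin{equation}\label{eq:model}
\begin{aligned}
 \fb[u]&=2Jr^k\Big(2\int_\cR\big(|\partial_tF|^2+\tilde c\,|\partial_\vartheta F|^2\big)+\int_4^\infty p|f'|^2\Big),\\
 \|u\|^2&=2Jr^{3k}\Big(2\int_\cR|F|^2+\int_4^\infty\varrho|f|^2\Big),\qquad\int|\tau u|^2\d\mu=2^{-k}|f(\infty)|^2.
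\end{aligned}
\end{equation}
Moreover $u\in H^1(B)$ precisely if the energy is finite, $F=0$ on $\{\frac12\}\times(0,s(w))$, and the mean of $F(\cdot,t)$ tends to $f(4)$ as $t\to4$.

Now define $W$ on $\ker Q_+$. For $v\neq\emptyset$ let $W$ interchange $\cH_{1v}$ and $\cH_{2v}$, keeping $(F,f)$. As $s(1v)=s(2v)$, \eqref{eq:model} gives $\fb_-[Wu]=\fb_+[u]$ on these spaces. On the orthogonal complement of $\bigoplus_{w\neq\emptyset}\cH_w$ let $W=I-2P_\emptyset$. If $u\in H^1(B)$ lies in this complement, then \eqref{eq:haar} and the completeness of the Haar system give $\tau u=z_0+z_1\chi$ with constants $z_0,z_1$, and $\tau Wu=z_0-z_1\chi$. So $\int\chi|\tau u|^2\d\mu=2\Real z_0\overline{z_1}$ changes sign under $W$, whereas $\fb[u]$ is unchanged. The decomposition used here is orthogonal for $\fb$ and $\fb_\pm$ and converges in $H^1$. Also $Wu=u$ outside $D$. This proves (T2).

{\bf Step 3.} We verify (T3). Let $\nu_\pm(s)$ be the minimum of
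\[
 \big(\fb[u]\pm\tfrac\eps2|f(\infty)|^2\big)/\|u\|^2
\]
in the model \eqref{eq:model} with $k=1$ and cut parameter $s\in\{\frac32,2\}$. It is attained by Rellich's theorem. The lower bound of $\fb_+$ on $\cH_1\oplus\cH_2$ is $\min\{\nu_+(\frac32),\nu_-(2)\}$, and that of $\fb_-$ is at most $\nu_-(\frac32)$. So it suffices to prove
\begin{equation}\label{eq:strict}
 \nu_-(\tfrac32)<\nu_+(\tfrac32)\qquad\text{and}\qquad\nu_-(\tfrac32)<\nu_-(2).
\end{equation}

Passing to absolute values, choose a minimizer with $F,f\geq0$. We claim that $F>0$ in $\cR$ and $f(\infty)>0$. By Harnack's inequality $F$ is either positive or identically zero. Extend $f$ to $(s,4)$ by the mean of $F(\cdot,t)$. Test functions which depend only on $t$ and vanish for $t\leq s$ show that $-(pf')'=r^2\nu_\pm(s)\varrho f$ on $(s,\infty)$, and that $(pf')(\infty)$ is a multiple of $f(\infty)$. If $F=0$, this equation gives $f=0$, which is impossible. Since $1/p$ and $\varrho$ are integrable, $\infty$ is a regular endpoint. Thus $f(\infty)=0$ would give $f=0$ on $(s,\infty)$, contradicting $F>0$.

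The first inequality in \eqref{eq:strict} follows from $f(\infty)>0$. By inclusion of the form domains $\nu_-(\frac32)\leq\nu_-(2)$. In case of equality the minimizer for $s=2$ also minimizes for $s=\frac32$. Then $F$ satisfies both the Dirichlet and the Neumann condition on $\{\frac12\}\times(\frac32,2)$. Its extension by zero across this segment is a nonnegative weak solution, which contradicts Harnack's inequality. Hence $\fb_+$ and $\fb_-$ are twins.

{\bf Step 4.} For $\zeta\in L^\infty(\mu)$ let $\mathcal G\zeta\in H^1_0(B)$ solve $\fb[\mathcal G\zeta,v]=\int\zeta\,\overline{\tau v}\d\mu$ for all $v\in H^1_0(B)$. By Step~1 with $q=\frac43$, the source is the divergence of an $L^4$ vector field. Since $4>3$, the De Giorgi--Nash estimates \cite[Theorems~8.16 and~8.29]{GT} show that $\mathcal G:L^\infty(\mu)\to C^\alpha(\overline B)$ is bounded for some $\alpha\in(0,1)$. For small $\eps$ the equation $h_\pm=1\mp\eps\mathcal G(\chi h_\pm|_\cC)$ is solved by a Neumann series. We obtain real functions $h_\pm\in C^\alpha(\overline B)\cap H^1(B)$ with
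\[
 \tfrac12\leq h_\pm\leq\tfrac32,\qquad h_\pm|_{\partial B}=1,\qquad\fb_\pm[h_\pm,v]=0\quad\text{for }v\in H^1_0(B).
\]
The proof of Lemma~\ref{lem:twins} gives $h_-=Wh_+$. In particular $\|h_+\|=\|h_-\|$, and near $\partial B$ both functions equal one harmonic function $h$, which is smooth up to $\partial B$.

For $v\in C^\infty(\overline B)$, testing the equation for $h_\pm$ with $h_\pm|v|^2$ yields
\begin{equation}\label{eq:ground}
 \fb_\pm[h_\pm v]=\int_Bh_\pm^2\,\beta\nabla v\cdot\overline{\nabla v}+\int_{\partial B}(\partial_{\bf n}h)|v|^2,
\end{equation}
where ${\bf n}$ is the outer normal. Hence $\|h_\pm v\|_{H^1}\asymp\|v\|_{H^1}$, and \eqref{eq:ground} extends to $H^1(B)$. Multiplication by $h_\pm$ has closed range in $H^1(B)$, and this range contains $C^\infty(\overline B)$ because $1/h_\pm\in H^1(B)$. So it is an automorphism of $H^1(B)$.

Let $c_*=|B|/\|h_\pm\|^2$. By the theorem of Dacorogna and Moser \cite{DM}, every positive $C^\alpha$ function on $\overline B$ with mean one is the Jacobian of a $C^{1,\alpha}$-diffeomorphism of $\overline B$ which is the identity on $\partial B$. Choose such maps $\Theta_\pm$ with $\det D\Theta_\pm=c_*h_\pm^2$, and define conductivities by $\tilde\sigma_\pm\circ\Theta_\pm=D\Theta_\pm\,\beta\,D\Theta_\pm^\top$. The maps $V_\pm u=h_\pm\cdot(u\circ\Theta_\pm)$ preserve $H^1(B)$ and traces, and
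\[
 c_*\|V_\pm u\|^2=\|u\|^2,\qquad c_*\fb_\pm[V_\pm u]=\int_B\tilde\sigma_\pm\nabla u\cdot\overline{\nabla u}+c_*\int_{\partial B}(\partial_{\bf n}h)|u|^2.
\]
The boundary term is the same for both signs, so omitting it does not affect (T1)--(T3). Therefore the forms of $\tilde\sigma_\pm$ are twins, with the projections $V_\pm^{-1}Q_\pm V_\pm$ and the unitary operator $V_-^{-1}WV_+$.

{\bf Step 5.} On the product of $B$ with the flat torus $\mathbb T^{n-3}$ take the conductivities $\tilde\sigma_\pm\oplus I$, and tensor the operators from Step~4 with the identity. Expansion in Fourier series shows that (T1)--(T3) persist. The map $(x_1,y)\mapsto\sqrt{2(x_1+C)}\,(\cos y,\sin y)$ preserves area. Applying it $n-3$ times with large constants $C$, and then a similarity, we embed $\overline B\times\mathbb T^{n-3}$ smoothly and with constant Jacobian onto a compact subset of $\Omega$. Transport the conductivities to this subset and extend them by the identity matrix to conductivities $\sigma_\pm$ on $\Omega$. Extend the projections by zero and the unitary operator by the identity. The projections map $H^1$ into $H^1_0$ and the unitary operator preserves traces, so (T1)--(T3) hold on $\Omega$. Lemma~\ref{lem:twins} completes the proof.
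\end{proof}

\end{document}
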